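\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gh}{\mathbf{h}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
\newcommand{\og}{{\overline{\boldsymbol{\gamma}}}}
\newcommand{\hg}{{\widehat{\boldsymbol{\gamma}}}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\gup}{\boldsymbol{\upsilon}}
\newcommand{\pen}{\operatorname{\mathbf{pen}}}
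\newcommand{\et}{^{\star}}
\newcommand{\tf}{\widetilde f}

\begin{document}
\title[Model selection in exponential families]{An elementary proof of the oracle inequality for model selection in exponential families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given independent pairs $(W_1,Y_1),\ldots,(W_n,Y_n)$, J.~Chen estimated the conditional distributions of the $Y_i$ by a penalized $\rho$-estimator, built from a one-parameter exponential family and countably many VC-subgraph classes of regression functions, and established an oracle inequality for a Hellinger-type loss. We give a short proof of this inequality, for the same estimator and under the same assumptions. It consists of two pointwise inequalities, one symmetrization and one application of Sauer's lemma. It needs no chaining, no peeling, no Talagrand-type inequality and no result from the theory of $\rho$-estimation. The constants come out smaller, and a much lighter penalty is allowed.
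\end{abstract}

\maketitle

\section{Introduction}
Consider independent pairs $X_i=(W_i,Y_i)$, $i\in\{1,\ldots,n\}$, and the problem of estimating the conditional distribution of each response $Y_i$ given its covariate $W_i$. In logistic, Gaussian or Poisson regression, this distribution is modelled by the member of a one-parameter exponential family with parameter $\bg(W_i)$, where $\bg$ is an unknown function. \citet{BC} estimated $\bg$ within one VC-subgraph class by the $\rho$-estimation method of \citet{BBS} and \citet{BB}. \citet{Chen} let the data choose among countably many such classes. Theorem~1 of her paper, from which all its other risk bounds are derived, is an oracle inequality that holds whatever the distributions of the $X_i$.

The only proof of this theorem that we know has several layers. It applies Theorem~2 of \citet{BB}, which combines moment bounds for the test statistic with a version of Talagrand's inequality and a peeling over Hellinger balls. What remains is to bound the $\rho$-dimension of each model. For this, two results of \citet{BC} are used. One says that regression functions of VC dimension $V$ yield densities of VC dimension at most $9.41V$. The other is a maximal inequality for VC-subgraph classes with small variance, which rests on entropy bounds and chaining.

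Several related works take other routes. \citet[Chapter~8]{Ler} presents $\rho$-estimation on a single model in terms of a local Rademacher complexity, which then has to be bounded. \citet{KA} and \citet{BR} dispense with empirical process theory, but their estimators are randomized and complexity is measured by a prior. \citet{CL} obtain Hellinger bounds from VC theory for a minimum-distance estimator, with additional logarithmic factors. These results do not give the theorem of \citet{Chen}.

\subsection{Our contributions}
\begin{enumerate}[label=(\roman*)]
\item We prove Theorem~1 of \citet{Chen} directly (Corollary~\ref{cor} below). Apart from the inequalities of H\"older, Jensen and Markov and basic measure theory, the only result we quote is Sauer's lemma.
\item The same argument covers every penalty above an explicit level (Theorem~\ref{thm}). The factor $149.8$ in front of the bias becomes $32$, and the dimensional part of the penalty may be divided by $1250$.
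\end{enumerate}

The idea is to compare a sum $\sum_i f(X_i)$ with the mean of $\sum_i(f+f^2/16)(X_i)$ instead of its own mean. For the $\rho$-statistic, this larger mean is still very negative at candidates far from the truth. After symmetrization, the added squares pay for all the fluctuations, so that each candidate contributes at most $1$ to an exponential moment. It then suffices to count the candidates on $2n$ points, up to a rounding error $V/n$, and no localization is required.

The devices we combine are known. Symmetrization by an independent copy of the sample goes back to \citet{VC}. Shifting a process in order to avoid localization appears in \citet{Weg}, \citet{LRS} and \citet{ZH}. It is done on the Laplace transform in \citet{LR} and \citet{KRV}, together with the contraction principle, which we do not need. Rounding function values before counting is standard, see \citet[Chapter~12]{AB}. Our Lemma~\ref{lem-hel} is a variant of Proposition~3 of \citet{BB}, and the last step of the proof of Theorem~\ref{thm} is the usual one for $\rho$-estimators. The use of the concavity of the log-likelihood to pass from regression functions to densities is due to \citet{BC}.

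Section~\ref{sec-set} describes the setting and Section~\ref{sec-ms} states the oracle inequality. Section~\ref{sec-tools} lists the three bounds on which it rests. The appendices contain the proofs.

\section{The statistical setting}\label{sec-set}
The observation is $\bX=(X_1,\ldots,X_n)$, where the $X_i=(W_i,Y_i)$ are independent and take their values in a product $\sW\times\sY$ of measurable spaces. We write $P_{W_i}$ for the law of $W_i$ and $R_i\et(w)$ for the conditional law of $Y_i$ given $W_i=w$, which is supposed to exist and to be Borel measurable in $w$ for the Hellinger distance. These laws are otherwise arbitrary.

Let $I\subset\R$ be a non-trivial interval, $u$ a continuous and strictly monotone function on $I$, $\nu$ a $\sigma$-finite measure on $\sY$ and $T$ a real measurable function on $\sY$. The exponential family consists of the probabilities $R_\gamma=r_\gamma\cdot\nu$, $\gamma\in I$, where
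\[
r_\gamma(y)=\exp\left[u(\gamma)T(y)-A(u(\gamma))\right],\qquad A(\theta)=\log\int_\sY e^{\theta T}d\nu,
\]
and $A$ is finite on $u(I)$. By H\"older's inequality $A$ is convex, so $\log r_\gamma(y)$ is a concave function of $u(\gamma)$. As $u$ is monotone, it follows that for all $y\in\sY$,
\begin{equation}\label{unimodal}
r_\gamma(y)\geq \min\{r_{\gamma_1}(y),r_{\gamma_2}(y)\}\quad\text{whenever $\gamma_1\leq\gamma\leq\gamma_2$ in $I$.}
\end{equation}

A measurable function $\bg:\sW\to I$ defines a candidate $\gR_\bg$ for $\gR\et=(R_1\et,\ldots,R_n\et)$, all of whose coordinates are $w\mapsto R_{\bg(w)}$. Its loss is
\[
H(\bg)=\gh^2(\gR\et,\gR_\bg)=\sum_{i=1}^n\int_\sW h^2\left(R_i\et(w),R_{\bg(w)}\right)dP_{W_i}(w),
\]
where $h^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$. The distance to a set is the infimum of the distances to its elements, $|\cS|$ is the cardinality of $\cS$, and $\log_+=\max\{\log,0\}$.

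\section{Estimation based on model selection}\label{sec-ms}
\subsection{Main assumption}
Let $\{\overline\bG_m,\;m\in\cM\}$ be an at most countable family of classes of measurable functions from $\sW$ to $I$. The subgraph of $\bg$ is $\{(w,t)\in\sW\times\R,\;t<\bg(w)\}$. A family of sets shatters $\cS$ if every subset of $\cS$ is the trace on $\cS$ of one of its members.

\begin{ass}\label{ass}
For each $m\in\cM$, a number $V_m\geq1$ is given such that the subgraphs of the elements of $\overline\bG_m$ shatter no set of more than $V_m$ points.
\end{ass}

\subsection{Model selection procedure}
We recall the construction of \citet{Chen}, leaving the penalty free. Take non-empty, at most countable sets $\bG_m\subset\overline\bG_m$ with union $\bG$, and weights $\Delta(m)\geq0$ with $\Sigma=\sum_{m\in\cM}e^{-\Delta(m)}<+\infty$. Put $\psi(x)=(x-1)/(x+1)$ for $x\geq0$, $\psi(+\infty)=1$ and
\[
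\gT(\bX,\bg,\bg')=\sum_{i=1}^n\psi\left(\sqrt{\frac{r_{\bg'(W_i)}(Y_i)}{r_{\bg(W_i)}(Y_i)}}\right),
\]
where $0/0=1$ and $c/0=+\infty$ for $c>0$. Since $\psi(1/x)=-\psi(x)$, this statistic is antisymmetric in $(\bg,\bg')$. Given a penalty $\pen:\bG\to[0,+\infty)$, let
\[
\gup(\bX,\bg)=\sup_{\bg'\in\bG}\left[\gT(\bX,\bg,\bg')-\pen(\bg')\right]+\pen(\bg).
\]
The estimator is any measurable $\hg=\hg(\bX)\in\bG$ such that
\begin{equation}\label{def-est}
\gup(\bX,\hg)\leq\inf_{\bg\in\bG}\gup(\bX,\bg)+1.
\end{equation}

\subsection{The performance of the estimator}
For $m\in\cM$, set
\[
d_n(m)=V_m\left[4.5+2\log_+(n/V_m)\right].
\]

\begin{thm}\label{thm}
Suppose that Assumption~\ref{ass} holds and that
\begin{equation}\label{cond-pen}
\pen(\bg)\geq40\inf_{\{m\,|\,\bg\in\bG_m\}}\left[d_n(m)+\Delta(m)\right]\quad\text{for all }\bg\in\bG.
\end{equation}
Then for every $\xi>0$, with probability at least $1-\Sigma e^{-\xi}$,
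\begin{equation}\label{oracle}
\gh^2(\gR\et,\gR_\hg)\leq\inf_{\bg\in\bG}\left[32\,\gh^2(\gR\et,\gR_\bg)+8\pen(\bg)\right]+320\,\xi+5.
\end{equation}
\end{thm}

With $D_n(m)=10^3V_m[9.11+\log_+(n/V_m)]$, the penalty of \citet{Chen} is
\begin{equation}\label{pen-chen}
\pen(\bg)=10^2\inf_{\{m\,|\,\bg\in\bG_m\}}\left[D_n(m)+4.7\Delta(m)\right],
\end{equation}
and her Theorem~1 is the following statement.

\begin{cor}\label{cor}
Write $\sQ_m=\{\gR_\bg,\;\bg\in\bG_m\}$ and $\Xi(m)=D_n(m)/4.7+\Delta(m)$. If Assumption~\ref{ass} holds and the penalty is \eqref{pen-chen}, then for every $\xi>0$, with probability at least $1-\Sigma e^{-\xi}$,
\[
\gh^2(\gR\et,\gR_\hg)\leq\inf_{m\in\cM}\left[149.8\,\gh^2(\gR\et,\sQ_m)+5013.2\left(\Xi(m)+1.49+\xi\right)\right].
\]
\end{cor}

Both results are proved in Appendix~\ref{app-A}. Let us make two comments. First, the $X_i$ need not be identically distributed and $R_i\et(w)$ need not be dominated by $\nu$. Second, the exponential form of the densities enters only through \eqref{unimodal}. Theorem~\ref{thm} therefore holds for every family of probability densities $r_\gamma(y)$ that is jointly measurable in $(\gamma,y)$ and satisfies \eqref{unimodal}, for instance the translates of a unimodal density.

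\section{Three elementary bounds}\label{sec-tools}
For $x,y\in[-1,1]$, define
\[
g(x)=x+\frac{x^2}{16},\qquad\Phi(x,y)=\exp\left[\frac{x-g(y)}{40}\right].
\]
Note that $g$ is increasing on $[-1,1]$. The next two lemmas, proved in Appendix~\ref{app-B}, show that the quadratic term in $g$ is small enough to preserve a negative drift and large enough to absorb the fluctuations.

\begin{lem}\label{lem-hel}
For all probabilities $P$, $Q=q\cdot\nu$ and $Q'=q'\cdot\nu$ on $\sY$, the function $f=\psi(\sqrt{q'/q})$ satisfies
\[
\int_\sY g(f)\,dP\leq4h^2(P,Q)-\frac14h^2(P,Q').
\]
\end{lem}

\begin{lem}\label{lem-swap}
For all $x,y\in[-1,1]$, $\Phi(x,y)+\Phi(y,x)\leq2$.
\end{lem}

Now fix $\og\in\bG$ and write $\gT(\bX,\og,\bg)=\sum_{i=1}^nf_\bg(X_i)$, where
\[
f_\bg(w,y)=\psi\left(\sqrt{r_{\bg(w)}(y)/r_{\og(w)}(y)}\right)\in[-1,1].
\]
The third bound, proved in Appendix~\ref{app-C}, counts these functions after rounding.

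\begin{prop}\label{prop-count}
Under Assumption~\ref{ass}, let $m\in\cM$, let $F$ be a finite subset of $\bG_m$ and let $K=\lceil n/V_m\rceil$. Denote by $\tf_\bg\in[-1,1]$ the largest integer multiple of $1/K$ not exceeding $f_\bg$. For any $x_1,\ldots,x_{2n}\in\sW\times\sY$, the vector $(\tf_\bg(x_j))_{1\leq j\leq2n}$ takes at most $(8eK^2)^{V_m}$ values as $\bg$ ranges over $F$.
\end{prop}

\appendix
\section{Proofs of the main theorem and its corollary}\label{app-A}
\subsection{Proof of Theorem~\ref{thm}}
Choose a deterministic $\og\in\bG$ that attains the infimum in \eqref{oracle} to within $1$. For a non-empty $F\subset\bG$, set
\[
Z(F)=\sup_{\bg\in F}\left[\gT(\bX,\og,\bg)-4H(\og)+\tfrac14H(\bg)\right].
\]
We first show that
\begin{equation}\label{laplace}
\E\left[e^{Z(\bG_m)/40}\right]\leq e^{d_n(m)}\quad\text{for all }m\in\cM.
\end{equation}
By monotone convergence, we may replace $\bG_m$ by a finite subset $F$. Let $K$ and $\tf_\bg$ be as in Proposition~\ref{prop-count}, and let $\bX'$ be an independent copy of $\bX$. Apply Lemma~\ref{lem-hel} with $P=R_i\et(w)$, $Q=R_{\og(w)}$ and $Q'=R_{\bg(w)}$, integrate with respect to $P_{W_i}$ and sum over $i$. Since $g(\tf_\bg)\leq g(f_\bg)$, this gives
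\[
\sum_{i=1}^n\E\left[g(\tf_\bg(X_i'))\right]\leq4H(\og)-\tfrac14H(\bg).
\]
Moreover $\gT(\bX,\og,\bg)\leq\sum_i\tf_\bg(X_i)+n/K$ and $n/K\leq V_m$. Hence
\[
Z(F)\leq V_m+\E\left[\max_{\bg\in F}\sum_{i=1}^n\left[\tf_\bg(X_i)-g(\tf_\bg(X_i'))\right]\,\middle|\,\bX\right].
\]
Let $\cZ$ be the random set of the vectors $(z_i,z_i')_{i\leq n}=(\tf_\bg(X_i),\tf_\bg(X_i'))_{i\leq n}$, $\bg\in F$. By Jensen's inequality,
\begin{equation}\label{jensen}
\E\left[e^{Z(F)/40}\right]\leq e^{V_m/40}\,\E\left[\max_{(z,z')\in\cZ}\prod_{i=1}^n\Phi(z_i,z_i')\right].
\end{equation}
For any $J\subset\{1,\ldots,n\}$, exchanging $X_i$ and $X_i'$ for all $i\in J$ preserves the law of $(\bX,\bX')$. The last expectation in \eqref{jensen} is thus also the expectation of
\[
2^{-n}\sum_{J\subset\{1,\ldots,n\}}\;\max_{(z,z')\in\cZ}\;\prod_{i\notin J}\Phi(z_i,z_i')\prod_{i\in J}\Phi(z_i',z_i).
\]
Bound the maximum by a sum and sum over $J$ first. By Lemma~\ref{lem-swap} and Proposition~\ref{prop-count}, this random variable never exceeds
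\[
\sum_{(z,z')\in\cZ}\;\prod_{i=1}^n\frac{\Phi(z_i,z_i')+\Phi(z_i',z_i)}{2}\leq|\cZ|\leq(8eK^2)^{V_m}.
\]
Since $K\leq2\max\{1,n/V_m\}$ and $1/40+\log(32e)<4.5$, we obtain \eqref{laplace}.

By \eqref{laplace}, Markov's inequality and a union bound, with probability at least $1-\Sigma e^{-\xi}$ we have $Z(\bG_m)\leq40[d_n(m)+\Delta(m)+\xi]$ for all $m\in\cM$. Put $C=4H(\og)+40\xi$. On this event, \eqref{cond-pen} yields
\begin{equation}\label{uniform}
\gT(\bX,\og,\bg)-\pen(\bg)\leq C-\tfrac14H(\bg)\quad\text{for all }\bg\in\bG.
\end{equation}
As $H\geq0$, it follows that $\gup(\bX,\og)\leq C+\pen(\og)$. On the other hand, the antisymmetry of $\gT$ and \eqref{uniform} at $\bg=\hg$ give
\[
\gup(\bX,\hg)\geq-\gT(\bX,\og,\hg)-\pen(\og)+\pen(\hg)\geq\tfrac14H(\hg)-C-\pen(\og).
\]
By \eqref{def-est}, $\gup(\bX,\hg)\leq\gup(\bX,\og)+1$. Therefore
\[
H(\hg)\leq8C+8\pen(\og)+4=32H(\og)+8\pen(\og)+320\,\xi+4,
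\]
and \eqref{oracle} follows from the choice of $\og$.\qed

\subsection{Proof of Corollary~\ref{cor}}
The penalty \eqref{pen-chen} satisfies \eqref{cond-pen} because $D_n\geq d_n$, and it is at most $470\,\Xi(m)$ on $\bG_m$. The right-hand side of \eqref{oracle} is then at most
\[
\inf_{m\in\cM}\left[32\,\gh^2(\gR\et,\sQ_m)+3760\,\Xi(m)+5+320\,\xi\right],
\]
which is bounded term by term by the stated quantity.\qed

\section{Proofs of lemmas}\label{app-B}
\subsection{Proof of Lemma~\ref{lem-hel}}
Let $\tau=P+\nu$, and let
\[
s=\sqrt{dP/d\tau},\qquad a=\sqrt{q\,d\nu/d\tau},\qquad b=\sqrt{q'\,d\nu/d\tau}.
\]
With $\alpha=s-a$ and $\beta=s-b$, we have everywhere
\[
2s=(a+b)+(\alpha+\beta)\qquad\text{and}\qquad(a+b)f=b-a=\alpha-\beta.
\]
Multiplying the first identity, and then its square, by $f$, we get
\begin{align*}
2fs&=(1+f)\alpha-(1-f)\beta,\\
4fs^2&=b^2-a^2+2(\alpha^2-\beta^2)+(\alpha+\beta)^2f.
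\end{align*}
Recall that $|f|\leq1$. By the first line, $fs$ is a convex combination of $\alpha$ and $-\beta$, so $f^2s^2\leq\alpha^2+\beta^2$. In the second line, $(\alpha+\beta)^2f\leq(\alpha+\beta)^2\leq5\alpha^2+\frac54\beta^2$. Consequently
\[
4g(f)s^2=4fs^2+\tfrac14f^2s^2\leq b^2-a^2+8\alpha^2-\tfrac12\beta^2.
\]
We conclude by integrating with respect to $\tau$, since $\int a^2d\tau=\int b^2d\tau=1$, $\int\alpha^2d\tau=2h^2(P,Q)$ and $\int\beta^2d\tau=2h^2(P,Q')$.\qed

\subsection{Proof of Lemma~\ref{lem-swap}}
Taking the half-sum and the half-difference of the two exponents, we find
\[
\frac{\Phi(x,y)+\Phi(y,x)}{2}=e^{-(x^2+y^2)/1280}\cosh t,\qquad t=\frac{x-y}{40}\left(1+\frac{x+y}{32}\right).
\]
Now $\cosh t\leq e^{t^2/2}$ and $t^2/2\leq(17/640)^2(x^2+y^2)\leq(x^2+y^2)/1280$.\qed

\section{Proof of the counting bound}\label{app-C}
We use the lemma of \citet{Sauer}: \emph{a family of subsets of a finite set $\cS$ that shatters no set of more than $V$ points has at most $\sum_{0\leq k\leq V}\binom{|\cS|}{k}$ members.} If $|\cS|\leq LV$ with $L\geq1$, this sum is at most
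\begin{equation}\label{sauer}
\sum_{k\geq0}\binom{|\cS|}{k}L^{V-k}=L^V(1+1/L)^{|\cS|}\leq(eL)^V.
\end{equation}

\subsection{Proof of Proposition~\ref{prop-count}}
Write $x_j=(w_j,y_j)$. The vector to be counted is determined by which of the $4nK$ inequalities
\[
f_\bg(x_j)\geq k/K,\qquad j\in\{1,\ldots,2n\},\quad k\in\{-K+1,\ldots,K\},
\]
hold. Fix $j$ and $k$. Since $f_\bg(x_j)$ is a nondecreasing function of $r_{\bg(w_j)}(y_j)$, property \eqref{unimodal} shows that the inequality holds exactly when $\bg(w_j)$ lies in some interval, possibly empty, that does not depend on $\bg$. On the finite set $\{\bg(w_j),\;\bg\in F\}$, this interval has the same trace as $(t,t']$ for suitable real numbers $t\leq t'$. Thus, for $\bg\in F$, the inequality holds if and only if the subgraph of $\bg$ contains $(w_j,t)$ and does not contain $(w_j,t')$.

Collecting these two points for all $j$ and $k$ gives a set $\cS\subset\sW\times\R$ with $|\cS|\leq8nK\leq8K^2V_m$, such that the vector is determined by the trace on $\cS$ of the subgraph of $\bg$. The result follows from Assumption~\ref{ass}, Sauer's lemma and \eqref{sauer} with $V=V_m$ and $L=8K^2$.\qed

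\begin{thebibliography}{99}

\bibitem[Anthony and Bartlett(1999)]{AB}
Anthony, M. and Bartlett, P.~L. (1999).
\emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press.

\bibitem[Baraud and Birg\'e(2018)]{BB}
Baraud, Y. and Birg\'e, L. (2018).
Rho-estimators revisited: General theory and applications.
\emph{Ann. Statist.}, 46(6B):3767--3804.

\bibitem[Baraud et~al.(2017)]{BBS}
Baraud, Y., Birg\'e, L., and Sart, M. (2017).
A new method for estimation and model selection: $\rho$-estimation.
\emph{Invent. Math.}, 207(2):425--517.

\bibitem[Baraud and Chen(2020)]{BC}
Baraud, Y. and Chen, J. (2020).
Robust estimation of a regression function in exponential families.
arXiv:2011.01657.

\bibitem[Baraud and Romon(2026)]{BR}
Baraud, Y. and Romon, G. (2026).
Statistical inference via T-posterior randomised estimators.
arXiv:2605.03674.

\bibitem[Chen(2022)]{Chen}
Chen, J. (2022).
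Estimating a regression function in exponential families by model selection.
arXiv version of March 2022, whose statement and numbering we use. Published in \emph{Bernoulli}, 30(2):1669--1693, 2024.

\bibitem[Compton and Li(2026)]{CL}
Compton, S. and Li, J. (2026).
Density estimation for Hellinger via minimum-distance estimators: mixtures of Gaussians, log-concave, and more.
arXiv:2606.11469.

\bibitem[Kanade et~al.(2022)]{KRV}
Kanade, V., Rebeschini, P., and Va\v{s}kevi\v{c}ius, T. (2022).
Exponential tail local Rademacher complexity risk bounds without the Bernstein condition.
arXiv:2202.11461.

\bibitem[Khribch and Alquier(2026)]{KA}
Khribch, E.~M. and Alquier, P. (2026).
Robust Bayesian inference via variational approximations of generalized rho-posteriors.
arXiv:2601.07325.

\bibitem[Lecu\'e and Rigollet(2014)]{LR}
Lecu\'e, G. and Rigollet, P. (2014).
Optimal learning with $Q$-aggregation.
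\emph{Ann. Statist.}, 42(1):211--224.

\bibitem[Lerasle(2019)]{Ler}
Lerasle, M. (2019).
Lecture notes: Selected topics on robust statistical learning theory.
arXiv:1908.10761.

\bibitem[Liang et~al.(2015)]{LRS}
Liang, T., Rakhlin, A., and Sridharan, K. (2015).
Learning with square loss: Localization through offset Rademacher complexity.
arXiv:1502.06134.

\bibitem[Sauer(1972)]{Sauer}
Sauer, N. (1972).
On the density of families of sets.
\emph{J. Combin. Theory Ser. A}, 13:145--147.

\bibitem[Vapnik and Chervonenkis(1971)]{VC}
Vapnik, V.~N. and Chervonenkis, A.~Ya. (1971).
On the uniform convergence of relative frequencies of events to their probabilities.
\emph{Theory Probab. Appl.}, 16(2):264--280.

\bibitem[Wegkamp(2003)]{Weg}
Wegkamp, M. (2003).
Model selection in nonparametric regression.
\emph{Ann. Statist.}, 31(1):252--273.

\bibitem[Zhivotovskiy and Hanneke(2016)]{ZH}
Zhivotovskiy, N. and Hanneke, S. (2016).
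Localization of VC classes: Beyond local Rademacher complexities.
arXiv:1606.00922.

\end{thebibliography}
\end{document}
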